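\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CG}{{\mathbb C}G}
\newcommand{\HH}{\mathcal{H}}

\title{A short proof of rapid decay for large type Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ciobanu, Holt and Rees that an Artin
group of large type has the rapid decay property if its defining graph has no
triangle labelled $3,3,m$. In fact we only need to exclude triangles labelled
$3,3,3$.

The proof uses van Kampen diagrams to find a coset of a dihedral or cyclic
subgroup close to all three sides of any geodesic triangle. It needs no normal
forms and no counting of geodesic factorisations.
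\end{abstract}

\section{Introduction}
\label{intro}
Let $\Gamma$ be a finite simple graph on vertices $x_1,\ldots,x_n$, in which
each edge $\{x_i,x_j\}$ carries an integer label $m_{ij}\ge 2$. The
{\em Artin group} $G(\Gamma)$ is
\[ \langle x_1,\ldots,x_n \mid
\underbrace{x_ix_jx_i\cdots}_{m_{ij}}=\underbrace{x_jx_ix_j\cdots}_{m_{ij}}
\quad\hbox{for each edge } \{x_i,x_j\} \rangle. \]
We put $m_{ii}=1$, and $m_{ij}=\infty$ for distinct vertices that are not
joined. The group has {\em large type} when every label is at least 3, has
{\em extra-large type} when every label is at least 4, and is {\em dihedral}
when $\Gamma$ is a single edge.

We shall prove the following theorem and its corollary.

\begin{theorem}\label{main_rd}
If $G=G(\Gamma)$ has large type and no triangle of $\Gamma$ is labelled
$3,3,3$, then $G$ has the rapid decay property. This applies in particular
when no triangle is labelled $3,3,m$ with $3\le m<\infty$, and so to every
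Artin group of extra-large type.
\end{theorem}

\begin{corollary}\label{main_bc}
If a group as in Theorem~\ref{main_rd} acts properly and cocompactly by
isometries on a CAT(0) space, then the Baum-Connes conjecture without
coefficients holds for it.
\end{corollary}

Let $|g|$ denote word length in a finitely generated group $G$. For
$\phi\in\CG$, let $\|\phi\|_*$ be the norm of the convolution operator
$\psi\mapsto\phi*\psi$ on $l^2(G)$. The group has the {\em rapid decay
property} \cite{J90} if there are constants $C,s$ such that
\[ \|\phi\|_*^2\le C\sum_{g\in G}|\phi(g)|^2(1+|g|)^{2s}
\quad\hbox{for all }\phi\in\CG. \]

For graphs without $3,3,m$ triangles, Theorem~\ref{main_rd} is the main result
of Ciobanu, Holt and Rees \cite{CHR}. Their proof builds on the shortlex
rewriting theory of \cite{HoltRees}. It singles out a class of permissible
geodesic factorisations, and controls products by means of merging and
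compression procedures. Sapir \cite{Sapir} later placed their criterion within
his theory of centroids. A second route gives Theorem~\ref{main_rd} as stated
here. Hagen, Martin and Sisto \cite{HMS} proved that these groups are
hierarchically hyperbolic; hence they are coarse median of finite rank
\cite{BHS}, and have rapid decay by a theorem of Bowditch \cite{Bowditch} (see
also \cite{Sapir}). So our contribution is the proof, which uses none of these
results.

Two observations keep it short. First, it is enough to consider triangles in
which all three sides have length at most $r$, and to find for each of them a
coset that is close to every side. We need not know where geodesics enter or
leave that coset. Second, `close' may be taken to mean `joined by a word with
boundedly many syllables, each of length at most $3r$', since there are only
polynomially many such words. We find the coset by pushing the sides of the
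triangle into a van Kampen diagram for as long as they stay geodesic. They
cannot move far, and Euler's formula shows that little of the diagram is left.

Several ingredients are borrowed. The diagrams, whose regions are labelled by
arbitrary dihedral relations, are those of Appel and Schupp
\cite{AppelSchupp,Appel}. They were used by Peifer \cite{Peifer} to prove
biautomaticity for extra-large type, and by Kapovich and Schupp \cite{KS} to
prove weak hyperbolicity relative to the dihedral subgroups when all labels
are at least 7; see \cite{CharneyCrisp} for an extension. Our curvature count
is an instance of the combinatorial Gauss-Bonnet formula \cite{MW}, with
the angles of regular $2m$-gons, as in Moussong's metric \cite{Moussong}. The
criterion for rapid decay is a variant of those of Dru\c{t}u and Sapir
\cite{DS05} and Sapir \cite{Sapir}, and the last step of the proof is the
usual degree argument for Sperner's lemma.

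Section~\ref{RDtoBC} deals with Corollary~\ref{main_bc}.
Section~\ref{reformulation} derives rapid decay from two conditions, C1 and
C2. Section~\ref{dihedral} states the known facts about dihedral subgroups
that we use, which give C1, and Section~\ref{largetype} verifies C2.

\section{From rapid decay to Baum-Connes}
\label{RDtoBC}
This deduction is the one made in \cite{CHR}. Lafforgue
\cite[Corollary 0.4]{Lafforgue} proved the Baum-Connes conjecture without
coefficients for discrete groups with rapid decay that act properly and
cocompactly by isometries on a CAT(0) space. So Corollary~\ref{main_bc}
follows from Theorem~\ref{main_rd}. For groups of large type, Brady and
McCammond \cite[Theorems 4, 6, 7]{BradyMcCammond} construct such actions when
$n=3$, when $\Gamma$ is triangle-free, and under a condition on orientations
of $\Gamma$; these are the three cases listed in \cite{CHR}. Haettel
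\cite{Haettel} does so when all labels are at least 5.

\section{Reformulation of rapid decay in terms of cosets}
\label{reformulation}
In this section $G$ is any finitely generated group,
$B_r:=\{g\in G:|g|\le r\}$, and $r$ is always a positive integer. We consider
two conditions on a finite set $\HH$ of subgroups of $G$.

\begin{description}
\item[C1] Each $H\in\HH$ has rapid decay with respect to the restriction to
$H$ of the word length of $G$.
\item[C2] There is a polynomial $P$ and, for each $r$ and each $g\in B_r$, a
set $N_r(g)\subseteq B_{P(r)}$ of at most $P(r)$ elements, with the following
property. Whenever $g_1,g_2,g_3\in B_r$ and $g_1g_2g_3=1$, some left coset of
some $H\in\HH$ meets all three of
\[ N_r(g_1),\qquad g_1N_r(g_2),\qquad g_1g_2N_r(g_3). \]
\end{description}

\begin{theorem}\label{criterion}
If C1 and C2 hold for some $\HH$, then $G$ has rapid decay.
\end{theorem}

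We first use the standard spectral radius formula to restrict attention to
functions supported on a single ball.

\begin{lemma}\label{sameball}
Suppose that there are constants $C,d\ge1$ such that
\[ \sum_{g_1g_2g_3=1}\phi_1(g_1)\phi_2(g_2)\phi_3(g_3)
\le Cr^d\,\|\phi_1\|_2\|\phi_2\|_2\|\phi_3\|_2 \tag{$*$} \]
for all $r$ and all non-negative $\phi_1,\phi_2,\phi_3$ supported on $B_r$.
Then $G$ has rapid decay.
\end{lemma}
\begin{proof}
Let $\phi$ be supported on $B_r$. Applying $(*)$ on $B_{2r}$, with
$\phi_1=\phi_2=|\phi|$ and $\phi_3(g)=(|\phi|*|\phi|)(g^{-1})$, gives
$\|\phi*\phi\|_2\le C(2r)^d\|\phi\|_2^2$. By induction, the convolution powers
of $\phi$ satisfy
\[ \|\phi^{*2^k}\|_2^{1/2^k}\le
\|\phi\|_2\prod_{j=1}^k\bigl(C(2^jr)^d\bigr)^{1/2^j}\le 4^dCr^d\|\phi\|_2. \]
If $\phi$ is self-adjoint, then the left hand side is the
$L^{2^{k+1}}(\mu)$-norm of the function $t\mapsto t$, where $\mu$ is the
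spectral measure of $\phi$ at the vector $\delta_1$. That vector is cyclic for
the right translations, which commute with $\phi$, so the support of $\mu$ is
the whole spectrum. Hence the left hand side tends to $\|\phi\|_*$.

Writing a general $\phi$ as $\phi'+i\phi''$ with $\phi',\phi''$ self-adjoint,
we get $\|\phi\|_*\le 2\cdot4^dCr^d\|\phi\|_2$. Rapid decay with $s=d+1$
follows on splitting an element of $\CG$ over the spheres of $G$ and applying
the Cauchy-Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
We verify $(*)$. Since $\HH$ is finite, it is enough to fix $H\in\HH$ and
bound the sum $\Sigma$ over those triples for which C2 supplies a coset of
$H$. Let $T$ consist of one shortest element from each left coset of $H$.

Call $(a,h,b)\in T\times H\times T$ {\em admissible} if $g:=ahb^{-1}$ lies in
$B_r$ and $aH$ meets $N_r(g)$. In that case $|a|\le P(r)$, and
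$|b|\le r+P(r)$ because $bH=g^{-1}aH$; so $|h|\le 2r+2P(r)$. As $g$ and $aH$
determine $a$, $b$ and $h$, each $g$ arises from at most $P(r)$ admissible
triples. Define functions on $H$ by $\phi_i^{a,b}(h):=\phi_i(ahb^{-1})$ if
$(a,h,b)$ is admissible and $\phi_i^{a,b}(h):=0$ otherwise, and put
$F_i(a,b):=\|\phi_i^{a,b}\|_2$. Then the matrix $F_i$ has Hilbert-Schmidt norm
\[ \|F_i\|_2\le P(r)^{1/2}\|\phi_i\|_2. \]

Suppose that C2 supplies the coset $cH$ for $(g_1,g_2,g_3)$. Let
$a_1,a_2,a_3\in T$ represent $cH$, $g_1^{-1}cH$ and $(g_1g_2)^{-1}cH$. With
subscripts modulo 3 we have $g_ia_{i+1}H=a_iH$, so $g_i=a_ih_ia_{i+1}^{-1}$
with $h_i\in H$. Each $(a_i,h_i,a_{i+1})$ is admissible, and $h_1h_2h_3=1$.
Hence
\[ \Sigma\le\sum_{a_1,a_2,a_3\in T}\ \sum_{h_1h_2h_3=1}
\phi_1^{a_1,a_2}(h_1)\,\phi_2^{a_2,a_3}(h_2)\,\phi_3^{a_3,a_1}(h_3). \]
The inner sum is at most
$\|\phi_1^{a_1,a_2}*\phi_2^{a_2,a_3}\|_2\|\phi_3^{a_3,a_1}\|_2$. So, by C1 and
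the bound on $|h|$, there is a polynomial $Q$ such that
\begin{align*}
\Sigma&\le Q(r)\sum_{a_1,a_2,a_3\in T}F_1(a_1,a_2)F_2(a_2,a_3)F_3(a_3,a_1)
=Q(r)\,{\rm tr}(F_1F_2F_3)\\
&\le Q(r)\|F_1\|_2\|F_2\|_2\|F_3\|_2
\le Q(r)P(r)^{3/2}\|\phi_1\|_2\|\phi_2\|_2\|\phi_3\|_2. \qedhere
\end{align*}
\end{proof}

\section{Dihedral Artin groups}
\label{dihedral}
From now on $G$ is as in Theorem~\ref{main_rd}, with its standard generators,
and $M$ is the largest finite $m_{ij}$. A word is {\em geodesic} if no shorter
word represents the same element. A {\em syllable} of a freely reduced word is
a maximal subword of the form $x_i^k$. We write
$G(i,j):=\langle x_i,x_j\rangle$ and, allowing $i=j$, we put
\[ \HH:=\{G(i,j): m_{ij}<\infty\}. \]

A subgroup generated by standard generators is the Artin group of the subgraph
that they span \cite{vdL}, and its word length agrees with that of $G$
\cite{CharneyParis}. So each member of $\HH$ is an isometrically embedded
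infinite cyclic or dihedral Artin group. Such a group is virtually the direct
product of $\mathbb Z$ and a finitely generated free group, and so has rapid
decay by \cite{Haagerup} and \cite[Propositions 2.1.5, 2.1.9]{J90}. Hence C1
holds.

For an edge $\{x_i,x_j\}$ of $\Gamma$, a {\em relator of type} $\{x_i,x_j\}$
will mean any nonempty cyclically reduced word in $x_i^{\pm1},x_j^{\pm1}$ that
represents the identity. We need one further known result, which concerns
only the dihedral group $G(i,j)$.

\begin{lemma}[{Appel and Schupp \cite[Lemmas 6, 7]{AppelSchupp}}]\label{AS}
Let $uv^{-1}$ be a relator of type $\{x_i,x_j\}$, and let $m=m_{ij}$.
\begin{enumerate}
\item[(1)] The word $uv^{-1}$ has at least $2m$ syllables.
\item[(2)] If $v$ has at most $m$ syllables, then $v$ is no longer than $u$.
If it has fewer than $m$, then it is shorter than $u$.
\end{enumerate}
\end{lemma}

Part (2) is also a special case of the description of dihedral geodesics in
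\cite[Proposition 4.3]{MM}.

\section{Artin groups of large type}
\label{largetype}
It remains to verify C2.

\subsection{The structure of reduced diagrams}
A {\em diagram} $D$ is a van Kampen diagram \cite[Chapter V]{LS} over the set
of all relators. Thus $D$ is a finite, connected and simply connected planar
2-complex, not necessarily a disc, with boundary cycle $\partial D$. A region
$R$ has the type $\{x_i,x_j\}$ of its label, and we write $m(R):=m_{ij}$. An
edge or vertex is {\em inner} if it is not on $\partial D$. We call $D$
{\em reduced} if the regions on the two sides of every inner edge have
different types.

\begin{lemma}\label{exists}
Every word $w$ representing the identity labels the boundary of a reduced
diagram.
\end{lemma}
\begin{proof}
Take a diagram for $w$ with the least possible number $N$ of regions, and
suppose that some edge has type $\{x_i,x_j\}$ on both sides. If it separates
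two regions, merge them by deleting it. If it has the same region on both
sides, then it disconnects the 1-skeleton, and we delete it together with the
part that it cuts off from $\partial D$. That part contains a region, since
labels of regions are cyclically reduced.

In either case fewer than $N$ regions remain. The new one is labelled by a
word in $x_i^{\pm1},x_j^{\pm1}$ that is trivial in $G$, and so is freely
trivial or conjugate to a relator. Hence $w$ is freely equal to a product of
fewer than $N$ conjugates of relators, and van Kampen's lemma contradicts the
choice of $N$.
\end{proof}

Let $D$ be reduced. A {\em leaf} is a vertex of degree 1, and a {\em node} is
a vertex of degree at least 3. No leaf lies on the boundary of a region. An
{\em arc} is a path of inner edges whose ends are nodes and whose intermediate
vertices have degree 2. Two different types share at most one generator, so
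{\em each arc is labelled by a power of a single generator}.

If $D$ has a node, then the nodes cut the boundary of each region into arcs
and subpaths of $\partial D$; we call the latter {\em outer paths}. A
{\em shell} is a region $R$ with boundary $pq^{-1}$, where $p$ is a single
outer path and $q$ consists of at most $m(R)$ arcs (possibly none). To
{\em remove} the shell is to delete $R$ and the edges and intermediate
vertices of $p$. The result is a reduced diagram, with $q$ in place of $p$ in
its boundary. Its arcs are the arcs of $D$ that are not in $q$.

\begin{lemma}\label{curvature}
Let $D$ be a reduced diagram with at least one node, and with $\nu$ inner
nodes. Then the total number of leaves and shells of $D$ is at least
$2+\nu/12$.
\end{lemma}
\begin{proof}
We give an angle, in units of $\pi$, to each corner of each region $R$. At a
vertex of degree 2 the angle is 1. At a node it is $1-1/m(R)$, $1/2$ or $0$,
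according as two, one or none of the edges of the corner are inner. Let $b(v)$
be the number of times that $\partial D$ passes through the vertex $v$, and
put
\[ \kappa(v):=2-b(v)-\sum_{{\rm corners\ at\ }v}{\rm angle},\qquad
\kappa(R):=2-\sum_{{\rm corners\ of\ }R}(1-{\rm angle}). \]
The number of corners plus $\sum_v b(v)$ is twice the number of edges, so
Euler's formula gives $\sum_v\kappa(v)+\sum_R\kappa(R)=2$. It is therefore
enough to show that $\kappa\le1$ for leaves and shells, $\kappa\le-1/12$ for
inner nodes, and $\kappa\le0$ otherwise.

If $R$ has $s$ outer paths and $t$ corners between two arcs, then
$\kappa(R)=2-s-t/m(R)$. When $s=0$ we have $t\ge2m(R)$ by Lemma~\ref{AS}\,(1).
So $\kappa(R)>0$ forces $s=1$ and $t<m(R)$, and then $R$ is a shell and
$\kappa(R)\le1$.

A leaf has $\kappa=1$, and a vertex of degree 2 has $\kappa=0$. A node on
$\partial D$ has either $b(v)\ge2$, or $b(v)=1$ and two angles $1/2$; so it
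has $\kappa\le0$. An inner node of degree at least 4 has $\kappa\le2-8/3$.

Finally, the edges at an inner node $v$ of degree 3 carry three different
generators. For if exactly two carried the same generator, then the third
would have the same type on both sides. If all three did, then two of them
would both enter or both leave $v$, and the label of the region between them
would not be cyclically reduced. So the types of the regions at $v$ form a
triangle of $\Gamma$, and by hypothesis
$\kappa(v)\le-1+\frac13+\frac13+\frac14=-\frac1{12}$.
\end{proof}

\begin{corollary}\label{arclength}
No arc of a reduced diagram $D$ is longer than $\partial D$.
\end{corollary}
\begin{proof}
We use induction on the number of edges. If $D$ has an arc, then it has a leaf
or a shell. Deleting a leaf and its edge shortens the boundary and keeps all
the arcs. Removing a shell does not lengthen the boundary, by
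Lemma~\ref{AS}\,(2), and each arc either remains an arc or becomes part of the
new boundary.
\end{proof}

\subsection{The geodesic triangles in Artin groups of large type}
Now let $D$ be a reduced diagram with $\partial D=\sigma_1\sigma_2\sigma_3$,
where each {\em side} $\sigma_i$ has a geodesic label. We say that a vertex is
{\em $t$-close} to $\sigma_i$ if it is joined to $\sigma_i$ by a concatenation
of at most $t$ subpaths of arcs of $D$.

By a {\em push} of a side we mean the removal of a shell whose outer path lies
in that side. By Lemma~\ref{AS}\,(2), the new side is again geodesic. The
other two sides are unaffected. The key point is that repeated pushing cannot
move a side far.

\begin{lemma}\label{push}
If a sequence of pushes turns $\sigma_1,\sigma_2,\sigma_3$ into
$\sigma'_1,\sigma'_2,\sigma'_3$, then every vertex of $\sigma'_i$ is
$(M+4)$-close to $\sigma_i$.
\end{lemma}
\begin{proof}
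Fix $i$. Suppose that the $k$-th push of this side removes $R_k$ and replaces
$p_k$ by $q_k$, and put $m_k:=m(R_k)$. As $p_k$ is geodesic, Lemma~\ref{AS}
shows that $q_k$ has exactly $m_k$ syllables, and that $p_k$ has at least
$m_k\ge3$. So $q_k$ consists of $m_k$ arcs, carrying the two generators of
$R_k$ alternately. We call the first and last of them {\em end arcs}, and the
others {\em middle arcs}.

The ends of $p_k$ are nodes, so $p_k$ is made up of edges of $\sigma_i$ and
whole arcs of earlier paths $q_j$. We say that those arcs are {\em crossed} at
time $k$. Since $D$ is reduced,
\[ \hbox{$p_k$ never contains two consecutive arcs of the same $q_j$.}
\tag{$\dagger$} \]
We claim that, if a middle arc $e$ of $q_j$ is crossed at time $k$, then
\begin{enumerate}
\item[(a)] both neighbours of $e$ in $q_j$ were crossed before time $k$;
\item[(b)] $m_k=3$, and an endpoint of $p_k$ lies on some $q_l$ with
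$m_l\ge4$.
\end{enumerate}

We prove this by induction on $k$. Let $e'$ be a neighbour of $e$ in $q_j$,
and consider how far $p_k$ can extend beyond $e$ in the direction of $e'$. If
$e'$ has not been crossed before time $k$, then by $(\dagger)$ it does not
extend at all. Suppose instead that $e'$ was crossed at time $l<k$. Then $e'$
is an end arc, by (a) at time $l$. Just after that time, $e$ is followed in
this direction by an end arc $f$ of $q_l$ and then by a middle arc $f'$ of
$q_l$. Neither of these is crossed before time $k$: by (a), $f$ would have to
be crossed first, and an outer path containing $f$ but neither $e$ nor $f'$
would have only one syllable. So, by $(\dagger)$, $p_k$ extends beyond $e$ by
at most the single arc $f$.

But $p_k$ has at least $m_k\ge3$ syllables. So it extends by exactly one arc
in each direction, it has exactly three syllables, and $m_k=3$. Both
neighbours of $e$ were therefore crossed earlier and are end arcs, which gives
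(a) and $m_j=3$. Let $e',e,f$ carry the generators $x,y,z$. Then $R_j$ and
$R_k$ have types $\{x,y\}$ and $\{y,z\}$. These differ, so $x\ne z$ and $R_l$
has type $\{x,z\}$. Hence $\Gamma$ has a triangle labelled $3,3,m_l$, and
$m_l\ge4$. As $p_k$ has an endpoint on $f$, this proves (b) and the claim.

Now suppose that $p_k$ contains no middle arc. By (a), an end arc stays next
to a middle arc until it is crossed, so arcs can occur only at the two ends of
$p_k$. Since $p_k$ has at least three syllables, the rest of it is a nonempty
subpath of $\sigma_i$. So the endpoints of $q_k$ are 1-close to $\sigma_i$,
and all its vertices are $(M+1)$-close. By (b), this case includes every push
with $m_k\ge4$. If $p_k$ does contain a middle arc, then (b) now shows that
the vertices of $q_k$ are $(M+4)$-close to $\sigma_i$.
\end{proof}

Middle arcs can really be crossed. If $a,b,c$ are generators with
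$abab=baba$, $aca=cac$ and $bcb=cbc$, then this happens at the last step of
\[ bab\,(cac)\,bab\ \to\ (baba)\,c\,(abab)\ \to\ aba\,(bcb)\,aba\ \to\
aba\,cbc\,aba. \]
This is the example given in \cite{CHR} to explain why $3,3,m$ triangles are
excluded there.

\begin{proposition}\label{centre}
Let $K:=M+17$. Some closed cell of $D$ (a vertex, edge or region) contains,
for each $i=1,2,3$, a vertex that is $K$-close to $\sigma_i$.
\end{proposition}
\begin{proof}
Push the sides until no push is possible, obtaining a diagram $D'$ with sides
$\sigma'_i$. Every leaf of $D'$ is an endpoint of a side, because the sides
are geodesic. The outer path of every shell has an endpoint of a side as an
intermediate vertex, because no push is possible. Each of the three endpoints
accounts for at most one leaf or shell, so $D'$ has at most 12 inner nodes by
Lemma~\ref{curvature}. A shortest path from any vertex of $D'$ to
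$\partial D'$ therefore consists of at most 13 subpaths of arcs. By
Lemma~\ref{push}, every vertex of $D'$ is $K$-close to some $\sigma_i$.

Let $U_i$ be the union of the open cells of $D'$ whose closures contain a
vertex that is $K$-close to $\sigma_i$. The sets $U_i$ are open in $D'$ and
cover it, and $\sigma'_i\subseteq U_i$. We have to show that they have a
common point. Choose continuous functions $u_1,u_2,u_3\ge0$ on $D'$ with sum
1, such that $u_i$ is positive exactly on $U_i$. If there were no common
point, then $(u_1,u_2,u_3)$ would map $D'$ to the boundary circle of the
standard 2-simplex, taking $\sigma'_i$ into the open star of the $i$-th
vertex. The image of $\partial D'$ would then wind once around that circle,
which is impossible as $D'$ is simply connected.
\end{proof}

\subsection{Verifying C2 for the groups in Theorem~\ref{main_rd}}
Choose a geodesic word $w_g$ for each $g\in G$. For $g\in B_r$, let $N_r(g)$
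be the set of elements represented by the words
\[ u\,x_{i_1}^{k_1}\cdots x_{i_K}^{k_K},\qquad
\hbox{$u$ a prefix of $w_g$},\quad |k_1|,\ldots,|k_K|\le3r. \]
This set lies in $B_{(3K+1)r}$ and has at most $(r+1)(n(6r+1))^K$ elements.

Let $g_1,g_2,g_3\in B_r$ with $g_1g_2g_3=1$. By Lemma~\ref{exists} there is a
reduced diagram $D$ with sides labelled $w_{g_1},w_{g_2},w_{g_3}$. Map its
1-skeleton to the Cayley graph of $G$, preserving labels, so that the sides
start at $1$, $g_1$ and $g_1g_2$. Each arc is labelled by a power of a
generator, and has length at most $3r$ by Corollary~\ref{arclength}. So the
vertices that are $K$-close to the three sides map into $N_r(g_1)$,
$g_1N_r(g_2)$ and $g_1g_2N_r(g_3)$ respectively. The vertices of the cell
given by Proposition~\ref{centre} map into a single left coset of a member of
$\HH$, and that coset meets all three sets.

Hence C2 holds. We verified C1 in Section~\ref{dihedral}, so
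Theorem~\ref{main_rd} follows from Theorem~\ref{criterion}. \hfill$\Box$

\end{document}
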